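\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,slashed}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\olO}{\overline\Omega}
\newcommand{\dO}{\partial\Omega}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fK}{\mathfrak K}
\newcommand{\fR}{\mathfrak R}
\newcommand{\bL}{\boldsymbol\Lambda}
\newcommand{\Dirac}{\slashed D}
\newcommand{\Ind}{\mathrm{Ind}_u}
\newcommand{\relInd}{\mathrm{Ind}^{\mathrm{rel}}_u}
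\newcommand{\loc}{\mathrm{loc}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}

\title{The relative uniform index of an elliptic boundary value problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lyko computed the relative uniform index of the Dirac operator on an even-dimensional spin manifold with product structure and uniformly positive scalar curvature on the boundary. We prove a formula for symmetric uniformly elliptic differential operators of any order, graded or ungraded, with no product or scalar curvature assumption. For every pseudo-local, regular and self-adjoint boundary condition, the relative uniform index is the uniform coarse index of the boundary value problem plus a $\rho$-invariant of the boundary condition. Conversely, the relative index splits into an interior and a boundary term exactly if the boundary class has vanishing index, and every splitting comes from a self-adjoint boundary condition. In particular, Lyko's formula and the uniform delocalized APS-index theorem hold in odd dimensions as well.
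\end{abstract}

\section{Introduction}

\subsection*{The relative uniform index}
Let $\olO$ be a manifold with boundary and bounded geometry. Following Baum, Douglas and Taylor \cite{BDT}, Lyko \cite{Ly} attaches to a symmetric uniformly elliptic operator $D$ on $\olO$ a class $[D]\in K^u_*(\olO,\dO)$. A boundary map in K-theory turns it into the \emph{relative uniform index}
$$\relInd(D)\in K_*(D^*_u(\olO,\dO)).$$
This group receives maps from $K_*(C^*_u(\olO))$, which contains the primary indices, and from $K_*(D^*_u(\dO))$, which contains the $\rho$-invariants. We suppress both maps from the notation. The work \cite{Ly} culminates in the formula
\begin{equation}\label{Lyko}
\relInd(\Dirac_\Omega)=\Ind^{APS}(\Dirac_\Omega)+\rho^u(\Dirac_{\dO})
\end{equation}
for the spin Dirac operator \cite[Theorem 7.10]{Ly}. It is assumed there that $\olO$ has even dimension, that the metric is a product near $\dO$, and that $\dO$ has uniformly positive scalar curvature. The odd-dimensional case is left open, and it remains open in the later non-uniform, equivariant version \cite{Ly2}. The outlook of \cite{Ly} also asks what the relative index measures without positive scalar curvature, and for other operators.

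\subsection*{Results of this article}
Throughout, $\olO$ is a codimension-zero submanifold with boundary of a manifold $M$ of bounded geometry, $\dO$ is a bounded-geometry hypersurface, and $n=\dim M\geq2$. Both $\olO$ and $\dO$ carry the distance function of $M$. The differential operator $D$ has order $m\geq1$, acts on a Hermitian bundle $E$ of bounded geometry, is uniformly elliptic on $M$, and is symmetric over $\Omega$. Either $E$ has a parallel grading and $D$ is odd ($*=0$), or there is no grading ($*=1$). By formal periodicity this covers all multigradings.

In Section \ref{SecCauchy} we normalize the Cauchy data of a section $u$ to a section $\Gamma u$ of $E^m|_{\dO}$, so that Green's formula reads
\begin{equation}\label{Green}
\ip{Du}v-\ip u{Dv}=-\ip{c\,\Gamma u}{\Gamma v}
\end{equation}
with a skew-adjoint unitary bundle map $c$. For a Dirac operator, $\Gamma$ is restriction to $\dO$ and $c$ is Clifford multiplication by the inward normal. A closed subspace $L$ of $\cH=L^2(\dO;E^m)$ is \emph{Lagrangian} if $cL=L^\perp$ and, in the graded case, $L$ is graded. Let $D_L$ be the restriction of $D_{\max}$ to the sections with $\Gamma u\in L$.

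\begin{definition}
A Lagrangian $L\subseteq\cH$ is \emph{admissible} if it is
\begin{itemize}
\item \emph{pseudo-local}: the orthogonal projection onto $L$ lies in $D^*_u(\dO)$;
\item \emph{transversal}: each element of $\cH$ has the form $g+\Gamma u$ with $g\in L$ and $u\in\dom D_{\max}$.
\end{itemize}
\end{definition}

A pseudo-local $L$ has an invariant $\rho(L)\in K_*(D^*_u(\dO))$. In the graded case it is the class of the projection onto the even part of $L^\perp$. In the ungraded case it is the class of the unitary whose graph is $L^\perp$.

\begin{thm}[Index formula]\label{ThmA}
If $L$ is admissible, then $D_L$ is self-adjoint with resolvent in $C^*_u(\olO)$. Its index $\Ind(D_L)\in K_*(C^*_u(\olO))$ satisfies
$$\relInd(D)=\Ind(D_L)+\rho(L)\;\in\;K_*(D^*_u(\olO,\dO)).$$
Consequently $\Ind(D_L)=-\rho(L)$ in $K_*(D^*_u(\olO))$.
\end{thm}

Transversality is automatic for self-adjoint boundary conditions that are regular in the sense of \cite{Ly}, and the local ones among them are admissible (Proposition \ref{Regular}). The next theorem says that Theorem \ref{ThmA} accounts for all formulas of this shape. Here $\partial[D]\in K^u_{*-1}(\dO)$ is the K-homological boundary of $[D]$, which is computed in Corollary \ref{Boundary}.

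\begin{thm}[Converse]\label{ThmB}
The following are equivalent:
\begin{itemize}
\item[(a)] $\relInd(D)=\alpha+\beta$ for some $\alpha\in K_*(C^*_u(\olO))$ and $\beta\in K_*(D^*_u(\dO))$.
\item[(b)] $\Ind(\partial[D])=0$ in $K_{*-1}(C^*_u(\dO))$.
\item[(c)] There is an admissible Lagrangian.
\end{itemize}
Moreover, every pair $(\alpha,\beta)$ as in (a) equals $(\Ind(D_L),\rho(L))$ for some admissible $L$.
\end{thm}

For Dirac operators we obtain the following extension of \cite[Theorems 7.8 and 7.10]{Ly}. The sign depends on conventions fixed in Section \ref{SecDirac}.

\begin{thm}\label{ThmC}
Let $\olO$ be spin of any dimension $n\geq2$, and let $\Dirac_{\dO}$ be invertible.
\begin{itemize}
\item[(i)] The APS-boundary condition is admissible, and
$$\relInd(\Dirac_\Omega)=\Ind(\Dirac_{\mathrm{APS}})+(-1)^n\rho^u(\Dirac_{\dO}).$$
\item[(ii)] If the metric is a product near $\dO$, then $\Ind(\Dirac_{\mathrm{APS}})$ equals the index $\Ind^{APS}(\Dirac_\Omega)$ defined in \cite{Ly} by attaching a cylinder.
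\item[(iii)] If in addition $\olO$ has uniformly positive scalar curvature, then the localized index is $\Ind^{\dO}(\Dirac_\Omega)=(-1)^n\rho^u(\Dirac_{\dO})$ in $K_n(D^*_u(\dO))$.
\end{itemize}
\end{thm}

The method also gives the odd-dimensional case of the equivariant formula of \cite{Ly2}, for collars of fixed width and without bounded geometry (Theorem \ref{Equivariant}).

\subsection*{Earlier work and method}
The non-uniform delocalized APS-index theorem is due to Piazza and Schick \cite{PS} in even dimensions and to Xie and Yu \cite{XY} in general. Zenobi \cite{Zen} reduces the odd case to the even one by a product formula, and Zeidler \cite{Zei} proves a refinement related to \eqref{Lyko}. These results concern Dirac-type operators and product metrics. Bunke \cite{Bun} proves an abstract version in coarse homotopy theory, in which a boundary condition is by definition a homology class. Relative cycles for higher-order operators are constructed in \cite{Fri,Ly,EL}. For compact manifolds and graded operators, Fries \cite{Fri} computes their boundary by the Calder\'on projector.

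The obstacle in odd degree, as explained in \cite[Section 7.2]{Ly}, is that $[D]$ has no evident self-adjoint representative with which one can compute. We obtain one by attaching a half-line to each boundary point, with the operator $c\,\partial_t$ on it and no tangential part. This identifies $\relInd(D)$ with the class of the Lagrangian $\{(u,Du,\Gamma u)\}$. The index formula then follows by symplectic reduction.

Several tools are borrowed. Attaching half-lines is the classical dilation of a dissipative operator \cite{Pav}, and our Lagrangian is a variant of the boundary relations of \cite{DHMS}. For Lagrangian methods in index theory see \cite{KL,Iva,Pro}. Section \ref{SecCauchy} follows the Calder\'on--Seeley construction \cite{See}. Theorem \ref{ThmB} is modelled on the existence theorem for spectral sections \cite{MP,LP}. The homotopy of boundary conditions in Section \ref{SecDirac} is of the kind used in \cite{BL}.

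\subsection*{Outline}
Section \ref{SecLag} contains the K-theory and Section \ref{SecCauchy} the analysis. Theorems \ref{ThmA}, \ref{ThmB} and \ref{ThmC} are proved in Sections \ref{SecFormula}, \ref{SecConverse} and \ref{SecDirac}.

\section{Lagrangians over the uniform structure algebra}\label{SecLag}
In this section $X$ is a proper metric space and $Z\subseteq X$ is closed. We describe K-theory classes by Lagrangians and determine their behavior under reduction.

\subsection{Modules and ideals}
An \emph{$X$-module} is a separable Hilbert space with a non-degenerate representation of $C_0(X)$. Every $Z$-module is an $X$-module. A family of operators is \emph{uniformly approximable} if for each $\varepsilon>0$ its members are within $\varepsilon$ of operators of one fixed finite rank. An operator $T$ is \emph{uniformly pseudo-local} if the operators $[T,f]$ are uniformly approximable whenever $f$ runs through functions with a common bound on norm, Lipschitz constant and diameter of support. It is \emph{uniformly locally compact} over an open set $U$ if the same holds for $Tf$ and $fT$ with $f\in C_c(U)$.

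The algebra $D^*_u(X)$ is the closure of the uniformly pseudo-local operators of finite propagation. Those that are also uniformly locally compact over $X$, or over $X\setminus Z$, generate the ideals $C^*_u(X)$ and $D^*_u(X,Z)$. Requiring in addition support within bounded distance of $Z$ gives the ideal
$$\cI_Z:=D^*_u(Z\subseteq X,Z)\subseteq D^*_u(X,Z).$$
It contains the identity of any $Z$-module. As in \cite[Section 3.3]{Ly}, the K-groups are colimits over all modules. Thus a class may be given on any module, and adding a summand to the module does not change it. Operators between two modules are viewed as operators on their sum.

We call an operator \emph{controlled} if it lies in $D^*_u(X)$, and \emph{local} if it commutes with $C_0(X)$. These words, and congruence modulo an ideal, are applied to a closed subspace $L$ through its orthogonal projection $P_L$. If a controlled operator $T$ has closed range, then $T^*T$ has a spectral gap above $0$. Hence its range, its kernel and its generalized inverse are controlled. By functional calculus they respect congruences, and they depend continuously on $T$ as long as the gap is locally uniform.

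\subsection{Difference classes}
A \emph{symplectic module} is a module $W$ with a local skew-adjoint unitary $J$. Its form is $\ip{Jx}y$. In the graded case $W$ has a local grading and $J$ is odd. Lagrangians are defined as in the introduction. In the ungraded case a Lagrangian $L$ is the graph of a unitary $U_L:W_-\to W_+$, where $W_\pm=\ker(iJ\mp1)$. If two controlled Lagrangians are congruent modulo an ideal $\cI$, set
$$[L,L']:=[P_L^+]-[P_{L'}^+]\in K_0(\cI)\qquad\text{or}\qquad[L,L']:=[U_LU_{L'}^*]\in K_1(\cI)$$
in the graded or ungraded case. Here $P^+$ is the restriction to the even part $W^+$. This class is additive under direct sums, is invariant under norm-continuous homotopies of such pairs, and satisfies $[L,L']+[L',L'']=[L,L'']$.

For two \emph{local} Lagrangians in a $Z$-module we have
\begin{equation}\label{Swindle}
[L,L']=0\in K_*(D^*_u(Z)).
\end{equation}
Indeed, the infinite direct sum of the pair is again local, so the Eilenberg swindle applies. If a $Z$-module has a local Lagrangian $L_\loc$, we may therefore define, independently of it,
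$$[L]:=[L,L_\loc],\qquad\rho(L):=[L^\perp]\;\in\;K_*(D^*_u(Z))$$
for every controlled Lagrangian $L$.

For a module $H$, give $H\oplus H$ the structure $J(u,h)=(h,-u)$, with the opposite grading on the second summand. Let $T$ be self-adjoint on $H$, and odd in the graded case. Suppose that $\varphi(T)\in\cI$ for all $\varphi\in C_0(-a,a)$, where $0<a\leq\infty$. For a normalizing function $\chi$ with $|\chi|\leq1$ and $1-\chi^2\in C_0(-a,a)$, set
\begin{equation}\label{DefInd}
\ind(T):=\big[\{((1-\chi^2)^{1/2}(T)\xi,\ \chi(T)\xi):\xi\in H\},\ 0\oplus H\big]\in K_*(\cI).
\end{equation}
By convexity this is independent of $\chi$. It is constant along norm-resolvent continuous paths. If $a=\infty$, the choice $\chi(x)=x(1+x^2)^{-1/2}$ gives $\ind(T)=[\gr T,0\oplus H]$. This is the usual class of the graph projection of $T^+$, or of the Cayley transform $(T-i)(T+i)^{-1}$. For $\cI=C^*_u(X)$ we denote it by $\Ind(T)$. The first row of $P_{\gr T}$ is $((1+T^2)^{-1},T(1+T^2)^{-1})$, so we may take $a=\infty$ as soon as this row lies in $\cI$.

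If $\chi(T)$ is controlled, then
\begin{equation}\label{IndBoundary}
\ind(T)=\partial[\chi(T)]\quad\text{for}\quad\partial:K_{*+1}(D^*_u(X)/\cI)\to K_*(\cI).
\end{equation}
For \eqref{DefInd} is then exactly the formula for $\partial$ in \cite[Appendix D]{Ly}. In the ungraded case, for instance, it is the class of $-e^{2i\arcsin\chi(T)}$.

\subsection{Reduction}
\begin{lemma}\label{Reduction}
Let $W=W'\oplus\cH$ be a sum of symplectic modules, where $(\cH,c)$ is a $Z$-module. Let $\cV\subseteq W$ and $L\subseteq\cH$ be controlled Lagrangians with $\pr_\cH\cV+L=\cH$. Then
$$\cV_L:=\pr_{W'}\big(\cV\cap(W'\oplus L)\big)$$
is a controlled Lagrangian in $W'$, and the following holds.
\begin{itemize}
\item[(i)] $\cV$ is congruent to $\cV_L\oplus L^\perp$ modulo $\cI_Z$, and $[\cV,\cV_L\oplus L^\perp]=0$ in $K_*(\cI_Z)$.
\item[(ii)] $P_{\cV_L}$ depends continuously on $P_L$, and equals $\pr_{W'}P_\cV B$ for a controlled operator $B$.
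\item[(iii)] If $L_1$ satisfies the same hypotheses and is congruent to $L$ modulo $C^*_u(X)$, then $[\cV_{L_1},\cV_L]=-[L_1^\perp,L^\perp]$ in $K_*(C^*_u(X))$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $P_1$ project onto $\cV\cap(W'\oplus L)$, and put $P_2=P_\cV-P_1$. The operator $P_{L^\perp}P_\cV\in\cI_Z$ has the closed range $L^\perp$ and the support projection $P_2$. Hence $P_2\in\cI_Z$, and $P_1$ is controlled.

The map $\pr_{W'}$ is bounded below on $\im P_1$. To see this, let $(x,g)\in\cV$ with $g\in L$. Choose $(y,g')\in\cV$ with $P_{L^\perp}g'=cg$ and $\|y\|\lesssim\|g\|$. Since $\cV$ is isotropic, $0=\ip{Jx}y+\|g\|^2$. So $\|g\|\lesssim\|x\|$. Thus $\cV_L$ is the closed range of $\pr_{W'}P_1$. The constants are locally uniform in $P_L$, which proves (ii).

For $0\leq\varepsilon\leq1$ define
$$\Psi_\varepsilon=(\pr_{W'}+\varepsilon P_L)P_1+(\varepsilon\,\pr_{W'}+\varepsilon^2P_L+P_{L^\perp})P_2 .$$
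For $\varepsilon>0$ this is $P_1+\varepsilon P_2$ followed by the automorphism $\pr_{W'}+\varepsilon P_L+\varepsilon^{-1}P_{L^\perp}$, which preserves the symplectic form. So $\Psi_\varepsilon$ is bounded below on $\cV$ and has Lagrangian range. The operator $\Psi_0$ is also bounded below on $\cV$, with range $\cV_L\oplus L^\perp$. The ranges therefore form a continuous path of controlled subspaces from $\cV_L\oplus L^\perp$ to $\cV$. Being Lagrangian is a closed condition, so $\cV_L$ is Lagrangian.

Since $\Psi_\varepsilon\equiv P_\cV$ modulo $\cI_Z$, we get (i). In (iii), the paths for $L_1$ and $L$ are congruent modulo $C^*_u(X)$ and both end at $\cV$. Hence $[\cV_{L_1}\oplus L_1^\perp,\cV_L\oplus L^\perp]=0$.
\end{proof}

\section{The Cauchy Lagrangian}\label{SecCauchy}
From now on $X=\olO$, $Z=\dO$, $H=L^2(\Omega;E)$ and $r=m/2$. We associate a controlled Lagrangian to $D$ and prove two estimates for it.

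\subsection{Analytic prerequisites}
Write $\|\cdot\|_s$ for the norm of the space $H^s(\Omega)$ of restrictions from $H^s(M)$, and $\|\cdot\|_D$ for the graph norm. Let $\nu$ be the inward normal, $\gamma_ju=\nabla_\nu^ju|_Z$ and $\gamma=(\gamma_0,\dots,\gamma_{m-1})$. Put
$$\cB^s=\bigoplus_{j=0}^{m-1}H^{s-j-1/2}(Z;E),\qquad H^s_Z=H^s(Z;E^m).$$
We use the following standard facts. The first two follow from their Euclidean versions \cite{LM} by uniform localization, see \cite{GS} and \cite[Chapters 4 and 5]{Ly}. For the third see \cite[Appendix 1]{Shu}.
\begin{itemize}
\item[(A1)] The Sobolev spaces on $M$, on $Z$, and for $s\geq0$ on $\Omega$ form complex interpolation scales. On sections supported in a set of diameter at most $R$, an embedding $H^{s+t}\to H^s$ with $t>0$ has a Schatten norm bounded independently of the set. Extension by zero is a bounded map $\iota:H^1(\Omega)\to H^{1/4}(M)$.
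\item[(A2)] $\gamma_j:H^s(\Omega)\to H^{s-j-1/2}(Z)$ is bounded for $s>j+\frac12$. The map $\gamma:H^m(\Omega)\to\cB^m$ is onto, with kernel $\dom D_{\min}$.
\item[(A3)] There is a finite-propagation operator $Q$, bounded $H^s(M)\to H^{s+m}(M)$ for all $s$, such that $S=1-QD$ and $S'=1-DQ$ are bounded between any two Sobolev spaces.
\end{itemize}
Constants in estimates involving a function $f\in C_b^\infty$ are uniform over bounded subsets of $C_b^\infty$.

We also call an operator between Sobolev spaces controlled if it is a norm limit of uniformly pseudo-local operators of finite propagation. Here the test functions run through bounded subsets of $C_b^\infty$ with supports of bounded diameter. On modules this is the earlier notion, by mollification. Compositions of controlled operators are controlled. By (A1), a finite-propagation operator that gains a positive number of derivatives is uniformly locally compact.

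\subsection{Normalizing Green's formula}
\begin{lemma}\label{Normal}
There are a skew-adjoint unitary bundle map $c$ and an isomorphism $\Theta:\cB^s\to H^{s-r}_Z$, $s\in\RR$, such that $\Gamma=\Theta\gamma$ satisfies \eqref{Green} on $H^m(\Omega)$. Both $\Theta$ and $\Theta^{-1}$ are controlled. The symplectic module $(\cH,c)$ has a local Lagrangian.
\end{lemma}

\begin{proof}
Let $\sigma$ be the coefficient of $\nabla_\nu^m$ in $D$ along $Z$. It is uniformly invertible, and $\sigma^*=(-1)^m\sigma$. Integration by parts gives $\ip{Du}v-\ip u{Dv}=-\ip{a\gamma u}{\gamma v}$. Here $a=-a^*$ is a matrix of differential operators, $a_{jk}$ has order at most $m-1-j-k$, and $a_{j,m-1-j}=(-1)^j\sigma$.

Write $a=a_0(1+b)$, where $a_0$ is the antidiagonal part. Then $b$ is strictly lower triangular, $b_{jk}$ has order at most $j-k$, and $b^*a_0=a_0b$. Define
$$c=a_0|\sigma|^{-1},\qquad\Theta_0=|\sigma|^{1/2}(1+b)^{1/2},$$
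where the binomial series is finite. Then $\Theta_0^*c\,\Theta_0=a$. Both $\Theta_0$ and its inverse are differential operators preserving each $\cB^s$.

The unitary $\sigma|\sigma|^{-1}$ and the grading generate a finite group. Average the connection of $E|_Z$ over it, and put $\Lambda=(1+\nabla^*\nabla)^{1/2}$. Let
$$s_j=\tfrac{m-1}2-j,\qquad\bL=\diag(\Lambda^{s_j}),\qquad\Theta=\bL\Theta_0 .$$
Since $s_{m-1-j}=-s_j$, we have $\bL c\bL=c$. This proves \eqref{Green}. In the graded case $\Theta$ is even and $c$ is odd.

The operator $\Lambda^{-1/2}$ is a multiple of $\int_0^\infty\tau^{-1/4}(\Lambda^2+\tau)^{-1}d\tau$. As a map $H^t\to H^{t+1}$, the commutator $[(\Lambda^2+\tau)^{-1},f]$ has norm $O((1+\tau)^{-1})$. So $[\Lambda^{-1/2},f]$ has order at most $-1$ on the Sobolev scale. By the Leibniz rule,
\begin{equation}\label{LambdaComm}
[\Lambda^s,f]\text{ has order at most }s-\tfrac12\qquad(s\in\tfrac12\mathbb Z).
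\end{equation}
Away from $0$, the Fourier transform of $(1+x^2)^{s/2}$ agrees with a Schwartz function. Cut it off far out and use finite propagation of $\cos(t\sqrt{\nabla^*\nabla})$. This approximates $\Lambda^s$ by finite-propagation operators, with smoothing errors tending to zero. The approximants still satisfy \eqref{LambdaComm}, so they are uniformly pseudo-local by (A1). Hence $\Theta^{\pm1}$ is controlled.

In the graded case the odd part of $\cH$ is a local Lagrangian. In the ungraded case $ic$ has signature zero. This is clear for even $m$, as $c$ is antidiagonal. For odd $m$ only the middle entry contributes, and it has signature zero because the principal symbol of $D$ is odd, Hermitian and invertible on a connected sphere. The graph of a measurable isometry between the two eigenbundles of $ic$ is then a local Lagrangian.
\end{proof}

We fix this normalization. For $m=1$ it involves no choices.

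\subsection{The Calder\'on construction}
Let $u\in\dom D_{\max}$. The left side of \eqref{Green} is a bounded functional of $v\in H^m(\Omega)$ that vanishes on $\ker\gamma$. By (A2), formula \eqref{Green} therefore defines $\Gamma u\in H^{-r}_Z$, and hence $\gamma u\in\cB^0$, boundedly in $\|u\|_D$. The extended map $\gamma$ does not increase supports. The \emph{Cauchy Lagrangian} of $D$ is
$$\cV=\{(u,Du,\Gamma u):u\in\dom D_{\max},\ \Gamma u\in\cH\}\subseteq H\oplus H\oplus\cH ,$$
where $J(u,h,g)=(h,-u,cg)$. We abbreviate $(u,Du,\Gamma u)\in\cV$ to $u\in\cV$. Let $p$ be the compression of $P_\cV$ to $\cH$.

\begin{prop}\label{Cauchy}
The space $\cV$ is a controlled Lagrangian, $H^m(\Omega)$ is dense in it, and
$$P_\cV\equiv\diag(0,1,p)\mod C^*_u(X).$$
\end{prop}

\begin{proof}
Define the finite-propagation operators
$$\cN(u,h)=(Q\iota h+S\iota u)|_\Omega,\qquad Kg=(Q\gamma^*ag)|_\Omega ,$$
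where $\gamma^*$ is dual to the trace map on $H^m(M)$. They are bounded as maps $H\oplus H\to H^m(\Omega)$ and $\cB^0\to H$. Green's formula says that $D\iota u=\iota Du+\gamma^*a\gamma u$ on $M$. Applying $Q$ gives
\begin{equation}\label{Rep}
u=\cN(u,Du)+K\gamma u\qquad(u\in\dom D_{\max}).
\end{equation}
Moreover,
\begin{equation}\label{DK}
DKg=-(S'\gamma^*ag)|_\Omega,\qquad D\cN(u,h)=h+(DS\iota u-S'\iota h)|_\Omega .
\end{equation}
Thus $K$ maps $\cB^0$ boundedly to $\dom D_{\max}$. By \eqref{Rep} and (A2) it maps $\cB^m$ boundedly to $H^m(\Omega)$. By interpolation, $K:\cB^s\to H^s(\Omega)$ and $C:=\gamma K:\cB^s\to\cB^s$ are bounded for $0\leq s\leq m$.

We claim that $C$ is uniformly pseudo-local on $\cB^r$. Define $\tilde f$ by $\tilde f\gamma v=\gamma(fv)$. Then $\tilde f-f$ is a strictly lower triangular matrix of functions, so it maps $\cB^s$ to $\cB^{s+1}$. For $v\in H^m(\Omega)$, formula \eqref{Rep} gives
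$$[\tilde f,C]\gamma v=\gamma\big([Q,f]\iota Dv+Q\iota[D,f]v+[S,f]\iota v\big).$$
The operator $[f,Q]$ equals $Q[D,f]Q$ up to smoothing operators, and $\iota[D,f]v\in H^{1/4}(M)$. Hence $[\tilde f,C]$ is bounded $\cB^m\to\cB^{m+1/4}$. It is also bounded on $\cB^0$. So it is bounded $\cB^r\to\cB^{r+1/8}$, and then so is $[f,C]$. Since $C$ has finite propagation, (A1) proves the claim.

Now define an operator on $H\oplus H\oplus\cH$ by
$$\Phi(u,h,\Theta g)=(u',Du',\Gamma u'),\qquad u'=\cN(u,h)+Kg .$$
It is bounded and takes values in $\cV$. By \eqref{Rep} it is the identity on $\cV$. By \eqref{DK} and the mapping properties above, $\Phi\equiv\diag(0,1,\Theta C\Theta^{-1})$ modulo $C^*_u(X)$. Hence $\Phi$ is controlled, and $P_\cV=\Phi(\Phi+\Phi^*-1)^{-1}$ is controlled and has the stated form.

If $g\in\cB^m$, then $u'\in H^m(\Omega)$. This gives the density. Finally, by its definition $\cV$ is the symplectic annihilator of this dense subspace. So $\cV$ is Lagrangian.
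\end{proof}

\subsection{Two estimates}
\begin{lemma}\label{Estimates}
Let $u,v\in\cV$, and write $\|u\|_\#=\|u\|_r+\|\Gamma u\|$.
\begin{itemize}
\item[(i)] Uniformly in $\lambda\geq1$ we have $\|u\|_r\lesssim\lambda^{-1/2}\|Du\|+\lambda^{1/2}\|u\|+\|\Gamma u\|$.
\item[(ii)] For real $f\in C_b^\infty(X)$, the form $q_f(u,v)=\ip{Du}{fv}-\ip{fu}{Dv}+\ip{c\,\Gamma u}{f\Gamma v}$ satisfies
$$|q_f(u,v)|\lesssim\|u\|_{r-1/4}\|v\|_\#+\|u\|_\#\|v\|_{r-1/4}.$$
\end{itemize}
\end{lemma}

\begin{proof}
Ad (i): Split $g=\Gamma u$ as $g_1+g_2$ according to whether $\Lambda\leq\lambda^{1/m}$ or not. Then $\|g_1\|_{H^r_Z}\lesssim\lambda^{1/2}\|g\|$ and $\|g_2\|_{H^{-r}_Z}\lesssim\lambda^{-1/2}\|g\|$. Put $u_2=K\Theta^{-1}g_2$ and $u_1=u-u_2$. Using \eqref{Rep} we obtain
$$\|u_2\|_r\lesssim\|g\|,\qquad\|u_1\|\lesssim\|u\|+\lambda^{-1/2}\|g\|,\qquad\|u_1\|_m\lesssim\|u\|_D+\lambda^{1/2}\|g\|.$$
Now apply $\|u_1\|_r\lesssim\lambda^{-1/2}\|u_1\|_m+\lambda^{1/2}\|u_1\|$.

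Ad (ii): By (i) and density we may take $u,v\in H^m(\Omega)$. Then \eqref{Green} gives
$$q_f(u,v)=\ip u{[D,f]v}-\ip{c\Theta_0\gamma u}{\Theta_0\gamma(fv)-f\Theta_0\gamma v}-\ip{c\Theta_0\gamma u}{\bL^{-1}[\bL,f]\Theta_0\gamma v}.$$
In the first term move $\lfloor\frac{m-1}2\rfloor$ derivatives onto $u$. The resulting interior terms are bounded by $\|u\|_{r-1/2}\|v\|_r$. We claim that everything else is a sum of terms $\ip{B\gamma_iu}{\gamma_jv}$ with
$$\min(i,j)\leq r-1,\qquad\operatorname{ord}B\leq m-i-j-\tfrac54 .$$
Indeed, the boundary terms of the integration by parts and the second term involve only differential operators $B$ with $i+j+\operatorname{ord}B\leq m-2$. In the third term, the $l$-th component vanishes if $s_l=0$. Otherwise $\min(l,m-1-l)\leq r-1$, only indices $i\leq m-1-l$ and $j\leq l$ occur, and \eqref{LambdaComm} bounds the order.

If $i\leq r-1$, such a term is bounded by a multiple of
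$$\|\gamma_iu\|_{H^{r-i-3/4}}\|\gamma_jv\|_{H^{r-j-1/2}}\lesssim\|u\|_{r-1/4}\|\Gamma v\|,$$
by (A2). The case $j\leq r-1$ is symmetric.
\end{proof}

\section{The index formula}\label{SecFormula}
We first construct a self-adjoint representative of $[D]$. It expresses the relative index through $\cV$, with no boundary condition involved.

\subsection{A self-adjoint representative}
Consider the $Z$-module $H'=L^2((-\infty,0];\cH)$, on which functions act independently of the variable $t$. Let $\bar\cH=(\cH,-c)$. Integration by parts shows that
$$\cW=\{(w,cw',w(0)):w\in H^1((-\infty,0];\cH)\}\subseteq H'\oplus H'\oplus\bar\cH$$
is a local Lagrangian. So is the diagonal $\Delta\subseteq\cH\oplus\bar\cH$. Since $w(0)$ is arbitrary, Lemma \ref{Reduction} applies to $\cV\oplus\cW$ and $\Delta$. The reduction is the graph of the operator
$$\tilde D(u,w)=(Du,cw'),\qquad u\in\cV,\quad w\in H^1,\quad w(0)=\Gamma u,$$
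on $\tilde H=H\oplus H'$. Hence $\tilde D$ is self-adjoint. By Lemma \ref{Reduction}(i) and Proposition \ref{Cauchy}, its graph is congruent to $0\oplus\tilde H$ modulo $D^*_u(X,Z)$. So
\begin{equation}\label{ResJ}
\varphi(\tilde D)\in D^*_u(X,Z)\qquad\text{for all }\varphi\in C_0(\RR).
\end{equation}
Recall that $[D]$ is represented by $F=D_{\min}(1+D_{\min}^*D_{\min})^{-1/2}$ \cite[Section 6.2]{Ly}.

\begin{prop}\label{Dilation}
Let $\chi$ be a normalizing function. Then $\chi(\tilde D)$ is controlled, and $\chi(\tilde D)-F\oplus0$ is uniformly locally compact over $\Omega$. Hence $\relInd(D)=\ind(\tilde D)$ in $K_*(D^*_u(X,Z))$.
\end{prop}

\begin{proof}
By \eqref{ResJ} we may take $\chi=\frac2\pi\arctan$. In the manner of \cite{BJ} we use the strongly convergent integral
\begin{equation}\label{Integral}
\chi(T/\mu)=\frac1\pi\int_\mu^\infty\big((T-i\lambda)^{-1}+(T+i\lambda)^{-1}\big)\,d\lambda .
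\end{equation}
Let $R_\lambda=(\tilde D-i\lambda)^{-1}$ with $|\lambda|\geq1$, and let $(u,w)=R_\lambda\xi$ for a unit vector $\xi$. Then $\|u\|,\|w\|\leq|\lambda|^{-1}$ and $\|Du\|,\|w'\|\leq1$. The half-line controls the boundary value:
$$\|\Gamma u\|^2=\|w(0)\|^2\leq2\|w\|\|w'\|\leq2|\lambda|^{-1}.$$
Lemma \ref{Estimates}(i) and interpolation now give
$$\|u\|_\#\lesssim|\lambda|^{-1/2},\qquad\|u\|_{r-1/4}\lesssim|\lambda|^{-1/2-\delta},\qquad\delta=\tfrac1{4m}.$$
Let $(v,y)=R_{-\lambda}\eta$, and let $f\in C_b^\infty(X)$ be real. Integrating by parts on the half-line gives $\ip{[R_\lambda,f]\xi}\eta=q_f(u,v)$. By Lemma \ref{Estimates}(ii), $\|[R_\lambda,f]\|\lesssim|\lambda|^{-1-\delta}$. So $F_\mu:=\chi(\tilde D/\mu)$ satisfies
\begin{equation}\label{Small}
\|[F_\mu,f]\|\lesssim\mu^{-\delta}\qquad(\mu\geq1).
\end{equation}

The operators $F_\mu$ differ from each other by elements of $D^*_u(X,Z)$. Letting $\mu\to\infty$ in \eqref{Small} shows that they are all uniformly pseudo-local. To approximate them by finite-propagation operators we average over signs, as in \cite{ST}. Choose uniformly locally finite functions $\phi_i$, bounded in $C_b^\infty$, with supports of bounded diameter and $\sum\phi_i^2=1$. Let $f=\sum\pm\phi_i$ with independent random signs. Then
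$$F_\mu-\sum_i\phi_iF_\mu\phi_i=\mathbb E\big(f[f,F_\mu]\big)$$
has norm $O(\mu^{-\delta})$. The sum on the left is uniformly pseudo-local and has finite propagation. So $F_1$ has distance $O(\mu^{-\delta})$ from $D^*_u(X)$ for every $\mu$, and is therefore controlled.

For the second claim consider the self-adjoint operators
\begin{equation}\label{Doubles}
T_1=\begin{pmatrix}0&\tilde D\\\tilde D&0\end{pmatrix},\qquad T_2=\begin{pmatrix}0&D_{\max}\\D_{\min}&0\end{pmatrix}.
\end{equation}
Let $f\in C_c^\infty(\Omega)$ have bounded derivatives and support of bounded diameter, at a fixed positive distance from $Z$. Such functions suffice, by cutting off and mollifying. The operator $B=fT_2-T_1f$ is differential of order at most $m-1$, and
$$(T_1-i\lambda)^{-1}f-f(T_2-i\lambda)^{-1}=(T_1-i\lambda)^{-1}B(T_2-i\lambda)^{-1}.$$
Near the support of $f$, the operator $(T_2-i\lambda)^{-1}$ has norm $O(1)$ into $H^m$ by interior regularity. So it has norm $O(|\lambda|^{-1/(2m)})$ into $H^{m-1/2}$ there. By (A1) the right side has Schatten norm $O(|\lambda|^{-1-1/(2m)})$. By \eqref{Integral}, the operators $\chi(T_1)f-f\chi(T_2)$ are uniformly approximable.

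The resolvents of $T_1$ and $T_2$ are uniformly locally compact over $\Omega$, so this remains true for every normalizing function. Take $x(1+x^2)^{-1/2}$ and read off the lower left corner. This proves the second claim. Thus $\chi(\tilde D)$ represents $[D]$ in $K_{*+1}(D^*_u(X)/D^*_u(X,Z))$. By definition $\relInd(D)$ is the boundary of this class, and \eqref{IndBoundary} applies.
\end{proof}

\begin{thm}\label{Free}
For any local Lagrangian $L_\loc\subseteq\cH$,
$$\relInd(D)=[\cV,\ 0\oplus H\oplus L_\loc]\;\in\;K_*(D^*_u(X,Z)).$$
\end{thm}

\begin{proof}
By Proposition \ref{Dilation} and Lemma \ref{Reduction}(i),
$$\relInd(D)=[\gr\tilde D\oplus\Delta^\perp,\ 0\oplus\tilde H\oplus\Delta^\perp]=[\cV\oplus\cW,\ 0\oplus\tilde H\oplus\Delta^\perp].$$
Both $0\oplus H'\oplus\Delta^\perp$ and $L_\loc\oplus\cW$ are local Lagrangians in the same $Z$-module. By \eqref{Swindle} we may replace the first by the second. Then $\cW$ cancels.
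\end{proof}

Modulo $C^*_u(Z)$, the operator $p$ is a projection with $cpc^*=1-p$. As in Section \ref{SecLag} it defines a class $[p]\in K_*(D^*_u(Z)/C^*_u(Z))\cong K^u_{*-1}(Z)$.

\begin{cor}\label{Boundary}
It holds that $\partial[D]=[p]$.
\end{cor}

\begin{proof}
By the construction of the boundary map, $\partial[D]$ is the image of $\relInd(D)$ in
$$K_*(D^*_u(X,Z)/C^*_u(X))\cong K_*(D^*_u(Z)/C^*_u(Z)),$$
see the proof of \cite[Theorem 3.37]{Ly}. Apply Theorem \ref{Free} and Proposition \ref{Cauchy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmA}]
Admissibility is the hypothesis of Lemma \ref{Reduction} for $\cV$ and $L$, and $\cV_L=\gr D_L$. So $D_L$ is self-adjoint. The first row of $P_\cV$ lies in $C^*_u(X)$. By Lemma \ref{Reduction}(ii) so does the first row of $P_{\gr D_L}$, and hence so does the resolvent of $D_L$. Theorem \ref{Free} and Lemma \ref{Reduction}(i) give
$$\relInd(D)=[\gr D_L,\ 0\oplus H]+[L^\perp,L_\loc]=\Ind(D_L)+\rho(L).$$
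By exactness the left side vanishes in $K_*(D^*_u(X))$.
\end{proof}

\subsection{Regular boundary conditions}
In the terminology of \cite{Ly}, a self-adjoint boundary condition $D_e$ is \emph{regular} if its domain embeds boundedly in $H^m(\Omega)$. It is \emph{local} if its domain is preserved by $C_c^\infty(X)$. In the graded case we assume $D_e$ to be odd.

\begin{prop}\label{Regular}
Let $D_e$ be self-adjoint and regular, and let $L$ be the closure of $\Gamma(\dom D_e)$ in $\cH$. Then $L$ is a transversal Lagrangian and $D_e=D_L$. If $D_e$ is local, then $L$ is admissible.
\end{prop}

\begin{proof}
By (A2), the formula $\Pi_\pm\Gamma v=\Gamma(D_e\pm i)^{-1}(D\pm i)v$ defines bounded idempotents on $H^r_Z$ with range $\Gamma(\dom D_e)$. The range of $1-\Pi_\pm$ consists of boundary values of $H^m$-solutions of $Du=\mp iu$. By \eqref{Green}, the symplectic form vanishes between the ranges of $\Pi_+$ and $\Pi_-$, and also between those of $1-\Pi_+$ and $1-\Pi_-$. Hence
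$$\ip{c\Pi_+g}{g'}=\ip{cg}{(1-\Pi_-)g'}.$$
So $\Pi_\pm$ extend boundedly to $H^{-r}_Z$ by duality, and to $\cH$ by interpolation. On $\cH$ both have range $L$. The same identity shows that the annihilator of $L$ is $\ker(1-\Pi_-)=L$.

If $u\in H^m(\Omega)$ solves $Du=-iu$, then \eqref{Green} gives $2\|u\|^2\leq\|\Gamma u\|^2$. As $\cV$ is closed, it follows that $(1-\Pi_+)\cH\subseteq\pr_\cH\cV$. So $L$ is transversal. The operator $D_L$ is a symmetric extension of $D_e$, hence equal to it.

If $D_e$ is local, then $L$ is invariant under $\Theta\tilde f\Theta^{-1}$, with $\tilde f$ as in the proof of Proposition \ref{Cauchy}. These operators differ from $f$ by a uniformly approximable family. So the operators $P_{L^\perp}fP_L$ are uniformly approximable, and $P_L$ is uniformly pseudo-local. With $\phi_i$ as above, $\sum_i\tilde\phi_i\Theta^{-1}P_L\Theta\tilde\phi_i$ is then a uniformly pseudo-local idempotent of finite propagation on $\cB^r$. Its range is $\Theta^{-1}L$, so $L$ is controlled.
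\end{proof}

\section{Existence of admissible boundary conditions}\label{SecConverse}
To prove Theorem \ref{ThmB} we lift $p$ to a Lagrangian projection. An arbitrary lift modulo $C^*_u(Z)$ need not yield a transversal Lagrangian, so we work in a smaller algebra. In this section $C^*_u(Z)$ is formed on $\cH$. Put
$$k=p(1-p)\in C^*_u(Z),\qquad\fA=\overline{k\,C^*_u(Z)\,k}.$$
Since $\cV$ is Lagrangian, $cpc^*=1-p$ holds exactly. In particular $c$ commutes with $k$.

\begin{lemma}\label{Lift}
A Lagrangian $L$ with $P_{L^\perp}-p\in\fA$ is admissible.
\end{lemma}

\begin{proof}
It is clearly pseudo-local. Transversality means that $P_{L^\perp}P_\cV$ maps onto $L^\perp$, that is, $\ip{pg}g\gtrsim\|g\|^2$ on $L^\perp$. If this fails, there are unit vectors $g_j\in L^\perp$ with $pg_j\to0$. Then $kg_j\to0$, so $(P_{L^\perp}-p)g_j\to0$. Hence $g_j\to0$, a contradiction.
\end{proof}

Let $Y\subseteq Z$ be a maximal $1$-separated subset, and let $\fR$ be its uniform Roe algebra on $\ell^2(Y)$. Let $\cE$ be the closure of the bounded finite-propagation operators $\ell^2(Y)\to\cH$. It is a Hilbert $\fR$-module with inner product $v^*w$. Its algebra of compact operators is
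$$\fK(\cE)=\overline{\operatorname{span}}\,\cE\cE^*=C^*_u(Z).$$
For the non-trivial inclusion, let $T$ be uniformly locally compact of finite propagation. Partition $Z$ into Borel sets $U_y\ni y$ of bounded diameter. Choose projections $q_y\leq1_{U_y}$ of bounded rank with $(1_{U_y}-q_y)T$ uniformly small. Then $q=\sum q_y$ lies in the span of $\cE\cE^*$, and $T-qT$ is small by finite propagation.

\begin{lemma}\label{Packets}
There is a sequence $w_\mu\in\cE$ of operators with range in $H^r_Z$, bounded above and below uniformly, such that $\|(1-p)w_\mu\|\to0$. In the graded case the ranges can be taken in either graded part of $\cH$.
\end{lemma}

\begin{proof}
The distance from $(0,0,g)$ to $\cV$ equals $\|(1-p)^{1/2}g\|$, and is at most $\|(1-\Phi)(0,0,g)\|$. For $v\in H^m(\Omega)$, formula \eqref{Rep} gives $\|(1-C)\gamma v\|_{\cB^m}\lesssim\|v\|_D$. Interpolating with the bound for $1-C$ on $\cB^0$, we get
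\begin{equation}\label{Dist}
\|(1-p)^{1/2}\Gamma v\|\lesssim\|\gamma v\|_{\cB^0}+\|\gamma v\|_{\cB^0}^{1/2}\|v\|_D^{1/2}.
\end{equation}

At $y\in Y$ use boundary normal coordinates $(x,t)$ and a synchronous frame. For a unit covector $\xi$ of $Z$, the determinant of the principal symbol at $\xi+\tau\,dt$ has no real root $\tau$. After replacing $\xi$ by $-\xi$ if necessary, it has a root with $\operatorname{Im}\tau>0$. By uniform ellipticity $|\tau|$ and $1/\operatorname{Im}\tau$ are bounded independently of $y$. Let $e$ be a unit vector in the kernel of the symbol there. In the graded case do this for $D^+$ or for $D^-$. Fix a bump function $\phi$ with $\phi(0)=1$, and for large integers $\mu$ put
$$u_y=\mu^{(n-1)/4}\,\phi(\sqrt\mu\,x,\sqrt\mu\,t)\,e^{i\mu(\xi\cdot x+\tau t)}e .$$
These sections have uniformly separated supports, and $\|u_y\|\lesssim\mu^{-1/2}$. The Fourier transforms of their traces decay rapidly away from $\mu\xi$ on the scale $\sqrt\mu$. In $Du_y$ the term of order $\mu^m$ vanishes at $y$, which gains a factor $\mu^{-1/2}$ on the support. Thus for $v=\sum\alpha_yu_y$ with $\|\alpha\|_{\ell^2}=1$,
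$$\|\gamma v\|_{\cB^0}\lesssim\mu^{-1/2},\qquad\|\gamma v\|_{\cB^r}\asymp\mu^{r-1/2},\qquad\|v\|_D\lesssim\mu^{m-1}.$$
Set $w_\mu\alpha=\mu^{1/2-r}\Gamma v$. Then \eqref{Dist} gives $\|(1-p)^{1/2}w_\mu\|\lesssim\mu^{-1/4}$.
\end{proof}

Let $\cF=\overline{k\cE}$. Then $\fK(\cF)=\fA$ has the strictly positive element $k$, so $\cF$ is countably generated. The operators $p$, $c$ and the grading act on $\cF$.

\begin{lemma}\label{Stable}
The inclusion induces an isomorphism $K_*(\fA)\cong K_*(C^*_u(Z))$. In the ungraded case, both eigenmodules $\cF_\pm$ of $ic$ are isomorphic to $\ell^2(\fR)$. In the graded case $\cF^+\cong\ell^2(\fR)$, and there are adjointable isometries $V_0,V_1$ of $\cF^+$ such that $pV_0$ and $(1-p)V_1$ are compact.
\end{lemma}

\begin{proof}
The ranges of $w=w_\mu$ and of $cw$ lie in $H^r_Z\subseteq\pr_\cH\cV=\im p^{1/2}$. By Douglas' factorization lemma, $ww^*$ is dominated both by a multiple of $p$ and by a multiple of $1-p$. Splitting the spectrum of $p$ at $\frac12$, we deduce that $k^{1/j}w\to w$ in norm. So $w\in\cF$. Therefore $v_\mu=w_\mu(w_\mu^*w_\mu)^{-1/2}\in\cF$ satisfies $v_\mu^*v_\mu=1$ and $(1-p)v_\mu\to0$.

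The algebra $v_\mu\fR v_\mu^*$ is a full corner of $\fA$. It is also a full corner of $C^*_u(Z)$, formed on any module containing $\cH$. This proves the first claim.

Let $b$ be one of $p$, $1-p$, $k$. Suppose that one of the summands $\cF^+$, $\cF_\pm$ contains a sequence $x_\mu$ with $x_\mu^*x_\mu\to1$ and $bx_\mu\to0$. Since $b\cF$ is dense, $x^*x_\mu\to0$ for each $x\in\cF$. Gram--Schmidt along a subsequence therefore gives an orthonormal sequence $e_j$ with $\|be_j\|\leq2^{-j}$. It defines an isometry $V$ on $\ell^2(\fR)$ with $bV$ compact. The isometry is adjointable, because $(e_j^*x)_j\in\ell^2(\fR)$ for $x$ in the dense submodule $b\cF$. By Kasparov's stabilization theorem the summand is isomorphic to $\ell^2(\fR)$.

In the graded case apply this to even $v_\mu$ with $b=1-p$, and to $cv_\mu$ for odd $v_\mu$ with $b=p$. In the ungraded case $pc=c(1-p)$ gives $v_\mu^*cv_\mu\to0$. So we can take $x_\mu=2^{-1/2}(1\pm ic)v_\mu$ and $b=k$.
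\end{proof}

We need two facts about the quotient $\mathfrak Q$ of the adjointable operators on $\ell^2(\fR)$ by the compact ones. First, the boundary maps $K_*(\mathfrak Q)\to K_{*-1}(\fR)$ are isomorphisms, each class in $K_0(\fR)$ is the index of a unitary in $\mathfrak Q$, and unitaries of index zero lift to unitaries; see \cite{Min} and \cite[Chapter 17]{WO}. Second, two projections in $\mathfrak Q$ that have the same $K_0$-class, and that each dominate a projection equivalent to $1$, are equivalent \cite[Section 1]{Cun}.

\begin{proof}[Proof of Theorem \ref{ThmB}]
By \cite[Proposition 3.30 and Theorem 3.37]{Ly} there is an exact sequence
$$K_*(C^*_u(Z))\to K_*(C^*_u(X))\oplus K_*(D^*_u(Z))\xrightarrow{+}K_*(D^*_u(X,Z))\to K_{*-1}(C^*_u(Z)).$$
Its first map is $\theta\mapsto(-\theta,\theta)$, and its last map sends $\relInd(D)$ to $\Ind(\partial[D])$. So (a) and (b) are equivalent. Theorem \ref{ThmA} shows that (c) implies (a).

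Assume (b). By Corollary \ref{Boundary} and Lemma \ref{Stable}, the boundary of the class of $p$ vanishes in $K_{*-1}(\fA)$. We construct a Lagrangian $L$ as in Lemma \ref{Lift}. For any given $\theta\in K_*(\fA)$ we also construct a second such Lagrangian $L_1$ with $[L_1^\perp,L^\perp]=\theta$.

In the ungraded case $2p-1$ anticommutes with $c$. Its component $s:\cF_-\to\cF_+$ is unitary modulo compact operators and has index zero. So it has a unitary compact perturbation $U$. Let $L^\perp$ be the graph of $U$ in $\cH$. Since $\fK(\cF_+)$ is stable, $\theta$ is represented by a unitary $U'\in1+\fK(\cF_+)$. Let $L_1^\perp$ be the graph of $U'U$.

In the graded case, the image $\dot p\in\mathfrak Q$ of $p^+$ has class zero, and so does $1-\dot p$. By Lemma \ref{Stable} both dominate a copy of $1$, so both are equivalent to $1$. Choose a projection $P$ on $\cF^+$ whose range and kernel are isomorphic to $\ell^2(\fR)$. Then $\dot p=z\dot Pz^*$ for a unitary $z\in\mathfrak Q$. Multiplying $z$ by a unitary in $\dot P\mathfrak Q\dot P+(1-\dot P)$, we may assume that it has index zero. After conjugating $P$ by a unitary lift of $z$, we have $P-p^+\in\fA$. Let $L^\perp$ be the range of $P\oplus c(1-P)c^*$. Write $\theta=[q_1]-[q_2]$ with compact projections $q_1\leq1-P$ and $q_2\leq P$. Define $L_1$ in the same way from $P+q_1-q_2$.

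In both cases $L$ and $L_1$ are admissible, which proves (c). By Lemma \ref{Reduction}(iii),
$$(\Ind(D_{L_1}),\rho(L_1))=(\Ind(D_L)-\theta,\ \rho(L)+\theta).$$
By exactness, these pairs exhaust all $(\alpha,\beta)$ in (a).
\end{proof}

\section{Dirac operators}\label{SecDirac}
Let $X$ be spin and $D=\Dirac_\Omega$. After parallel transport along normal geodesics, $D$ has the form
$$D=c(\partial_t+A+tB_t+V_t)$$
on a collar of fixed width. Here $A$ is self-adjoint on $\cH$ and anticommutes with $c$. The operators $B_t$ are tangential of order one, the $V_t$ have order zero, and both have bounded coefficients. Assume that $|A|\geq a>0$.

For even $n$, we identify the even spinors over $Z$ with the spinors of $Z$, so that $A^+=\Dirac_{\dO}$. Then $\rho^u(\Dirac_{\dO})=[1_{(0,\infty)}(\Dirac_{\dO})]$. For odd $n$ we have $cA=\Dirac_{\dO}$, and we grade the boundary spinors by $ic$. Then $\rho^u(\Dirac_{\dO})=[U_0\sgn(\Dirac_{\dO})|_{\cH_+}]$, where $U_0:\cH_-\to\cH_+$ is any local unitary. The APS-boundary condition is $\Dirac_{\mathrm{APS}}=D_L$ with $L=\im1_{(-\infty,0)}(A)$.

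\subsection{The uniform formula in all dimensions}
\begin{lemma}\label{APS}
The Lagrangian $L$ is pseudo-local, $L^\perp\subseteq\pr_\cH\cV$, and $\dom D_L\subseteq H^1(\Omega)$. Moreover, $\rho(L)=(-1)^n\rho^u(\Dirac_{\dO})$.
\end{lemma}

\begin{proof}
We have $\sgn A=\chi(A)$ for a normalizing function $\chi$, so $\sgn A$ is controlled for the intrinsic metric of $Z$ \cite[Section 6.2]{Ly}. It is then also controlled for the smaller metric of $M$. Indeed, a test function for that metric is a sum of boundedly many test functions with small support.

Let $g\in L^\perp$, and let $\psi$ be a cut-off function on the collar with $\psi(0)=1$. By the spectral theorem, $v=\psi(t)e^{-tA}g$ satisfies $\Gamma v=g$ and $\|v\|_D\lesssim\||A|^{-1/2}g\|$. So $g\in\pr_\cH\cV$. For $u\in\dom D_L$, isotropy of $\cV$ now gives $|\ip{c\Gamma u}g|\lesssim\|u\|_D\||A|^{-1/2}g\|$. Since $c\Gamma u\in L^\perp$, it follows that $\Gamma u\in H^{1/2}_Z$. Hence $u\in H^1(\Omega)$ by \eqref{Rep}.

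For even $n$ the last claim holds by definition. For odd $n$, the space $L^\perp$ is the graph of $\sgn(A)|_{\cH_-}=i(\sgn(\Dirac_{\dO})|_{\cH_+})^*$, which gives the sign.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmC}]
Part (i) follows from Lemma \ref{APS} and Theorem \ref{ThmA}. For the other two parts we use the path of controlled Lagrangians
$$\Delta_\varepsilon=\{(g_1+\varepsilon g_2,\ \varepsilon g_1+g_2):g_1\in L,\ g_2\in L^\perp\}\subseteq\cH\oplus\bar\cH,\qquad0\leq\varepsilon\leq1 .$$
It joins $L\oplus L^\perp$ to $\Delta$, and each $\Delta_\varepsilon$ is complementary to $L^\perp\oplus L$. Let $\cV'$ be either $\cW$ or the Cauchy Lagrangian of the cylinder $(-\infty,0]\times Z$. In both cases its boundary values contain $L$, so Lemma \ref{Reduction} applies to $\cV\oplus\cV'$ and $\Delta_\varepsilon$. We obtain self-adjoint operators $D_\varepsilon$ whose resolvents are norm-continuous and mutually congruent modulo $\cI_Z$. Moreover $D_0=D_L\oplus D'$, where $D'$ carries the boundary condition $L^\perp$.

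Ad (ii): Take the cylinder, and work over $M=X\cup((-\infty,0]\times Z)$. Then $D_1=\Dirac_M$, since the latter is essentially self-adjoint. By Lemma \ref{Reduction}(ii) all resolvents lie in $C^*_u(M)$. So they are congruent modulo $C^*_u(X\subseteq M)$.

One solves $w'+Aw=h$ with $w(0)\in L^\perp$ by integrating from $-\infty$ on $L^\perp$ and from $0$ on $L$. This gives $\|w\|\leq a^{-1}\|h\|$, so $D'$ has no spectrum in $(-a,a)$. Hence $\varphi(D_\varepsilon)\in C^*_u(X\subseteq M)$ for all $\varphi\in C_0(-a,a)$. By \eqref{IndBoundary} and the definition of the uniform APS-index,
$$\Ind^{APS}(\Dirac_\Omega)=\ind(D_1)=\ind(D_0)=\Ind(D_L)$$
in $K_n(C^*_u(X\subseteq M))\cong K_n(C^*_u(X))$.

Ad (iii): Take $\cV'=\cW$, so that $D_1=\tilde D$. For $u\in\dom D_L$ the Lichnerowicz formula reads
$$\|Du\|^2=\|\nabla u\|^2+\tfrac14\ip{\mathrm{scal}\cdot u}u-\ip{A\Gamma u}{\Gamma u}.$$
So $D_L$ is invertible, and $\varphi(D_\varepsilon)\in\cI_Z$ for $\varphi$ supported near $0$. Thus $\ind(\tilde D)=\ind(D')$ in $K_n(\cI_Z)\cong K_n(D^*_u(Z))$. Lemma \ref{Reduction}(i) and \eqref{Swindle} give
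$$0=[\cW]=\ind(D')+[L\subseteq\bar\cH],\qquad0=[\Delta^\perp]=[\Delta_0^\perp]=\rho(L)+[L\subseteq\bar\cH].$$
Hence $\ind(\tilde D)=\rho(L)$.

The localized index of \cite[Section 7.1]{Ly} is the boundary, in $K_n(\cI_Z)$, of the lower left corner $F_\chi$ of $\chi(T_2)$. Here $T_2$ is as in \eqref{Doubles}, and $1-\chi^2$ is supported near $0$. By \eqref{IndBoundary} it remains to show that $G=\chi(\tilde D)-F_\chi\oplus0$ lies in $\cI_Z$.

The operator $G$ is controlled and, by the proof of Proposition \ref{Dilation}, uniformly locally compact over $\Omega$. So $G\in D^*_u(X,Z)$ by \cite[Lemma 3.32]{Ly}. Let $\psi_R:X\to[0,1]$ be $R^{-1}$-Lipschitz, zero near $Z$, and one outside the $2R$-neighborhood of $Z$. Both $T_1\psi_R-\psi_RT_2$ and $[T_2,\psi_R]$ have norm at most $R^{-1}$. By \eqref{Integral} and approximation in $C_0(\RR)$, it follows that $\|G\psi_R\|\to0$ as $R\to\infty$. Thus $G=\lim G(1-\psi_R)\in\cI_Z$.
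\end{proof}

\subsection{The non-uniform, equivariant counterpart}
In \cite{Ly2} the algebras are formed from invariant operators, and uniform approximability is replaced by compactness. The relative index is called the secondary index there.

\begin{thm}\label{Equivariant}
Let $X$ be a complete spin manifold of dimension $n\geq2$ with boundary $Z$ and a product collar $[0,\delta)\times Z$. Bounded geometry is not assumed. Let a countable group $G$ act freely and properly by spin isometries, and let $\Dirac_Z$ be invertible. Then
$$\mathrm{Ind}^G_{\mathrm{sec}}(\Dirac_X)=\mathrm{Ind}^G_{\mathrm{APS}}(\Dirac_X)+(-1)^n\rho^G(\Dirac_Z)\;\in\;K_n(D^*(X,Z)^G).$$
\end{thm}

\begin{proof}
Section \ref{SecLag} holds without change for these algebras. An invariant local Lagrangian is obtained from a fundamental domain. We have to reprove Proposition \ref{Cauchy} and the first claim of Proposition \ref{Dilation}.

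Define $\cV$ as the annihilator of the triples $(v,Dv,v|_Z)$ with $v$ smooth and compactly supported in $X$. It is invariant under $(u,h,g)\mapsto(fu,fh+[D,f]u,fg)$ for $f\in C_c^\infty(X)$. By completeness and a partition of unity, elements with small compact support span a dense subspace of $\cV$. Such an element can be transplanted to a compact spin manifold with boundary. There Proposition \ref{Cauchy} approximates it by smooth triples, and Lemma \ref{Estimates}(i) bounds its $H^{1/2}$-norm. So $\cV$ is Lagrangian, and the first row of $P_\cV$ becomes compact after multiplication by any $f\in C_c(X)$.

Lemma \ref{Reduction} over a one-point space shows that $\tilde D$ is self-adjoint. Each $f\in C_c^\infty(X)$ preserves its domain, with $[\tilde D,f]=[D,f]\oplus0$. The energy estimate \cite[Section 10.3]{HR} therefore gives unit propagation speed. Also $[R_\lambda,f]=-R_\lambda[\tilde D,f]R_\lambda$ is compact, with norm $O(\lambda^{-2})$. By \eqref{Integral} and Fourier inversion, $\chi(\tilde D)\in D^*(X)^G$ for every normalizing function $\chi$.

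The space $\cV$ is the image of $\gr\tilde D$ under a bounded local operator, because $w(0)=\int_{-\infty}^0e^t(w+w')\,dt$. Hence $\cV$ is controlled. The first row of $P_\cV$ is thus controlled and locally compact, so it lies in $C^*(X)^G$ \cite[Section 2]{Ly2}. From $JP_\cV J^*=1-P_\cV$ we get $P_\cV\equiv\diag(0,1,p)$.

The rest of the proof of Proposition \ref{Dilation} uses only interior regularity on compact sets. The proofs of Theorems \ref{Free}, \ref{ThmA} and \ref{ThmC}(i),(ii) now apply as written, with $B_t=V_t=0$.
\end{proof}

\section{Outlook}
Three questions are not settled here. We work with complex K-theory, as does \cite{Ly}; a Real version would first require Real uniform Paschke duality. We use smoothness of the boundary in the trace theorem, so Lipschitz domains are not covered. Finally, the boundary conditions constructed in Section \ref{SecConverse} have domain in $H^{m/2}(\Omega)$, and we have not shown that they can be chosen with domain in $H^m(\Omega)$.

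\end{document}
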